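\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{disc}[lem]{Remark}
\newtheorem{fact}[lem]{Fact}
\newtheorem{para}[lem]{}
\newtheorem*{convention*}{Convention}

\newcommand{\edim}{\operatorname{edim}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wti}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\vf}{\varphi}
\newcommand{\xra}{\xrightarrow}
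\newcommand{\x}{\mathbf{x}}
\newcommand{\power}[2]{#1[\![#2]\!]}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{lem}

\begin{document}

\title[Weak Functoriality of Cohen Factorizations]{Weak Functoriality of Cohen Factorizations:\\ A Direct Proof and a Criterion for Minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the weak functoriality theorem of Nasseh and Sather-Wagstaff for
Cohen factorizations. First, we give a short proof: the required ring is a
power series ring over a Cohen algebra, and all the maps come from one
classical lifting property. Second, we show that the minimality clause in the
original statement is false in general, and we determine exactly when it holds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\begin{convention*}
All rings are commutative, noetherian, and local, and all ring homomorphisms,
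including the structure maps of algebras, are local. We write $\m_A$ and $k_A$
for the maximal ideal and residue field of a ring $A$. Fix a ring $(R,\m,k)$.
\end{convention*}

Avramov, Foxby, and Herzog~\cite{AFH} proved that a homomorphism with complete
target is the composition of a flat map with regular closed fiber and a
surjection, through a complete ring. (Section~\ref{sec:background} reviews the
terminology.) These Cohen factorizations are not unique, so one needs to know
whether they can be fitted into commutative diagrams.
Nasseh and Sather-Wagstaff~\cite[Theorem A]{NS} answered this for squares.
Section~\ref{sec:functoriality} gives a direct proof of their theorem in the
following form; see~\ref{proofA}.

\begin{intthm}\label{thmA}
Let
\begin{equation}\label{A1}\tag{A.1}
\begin{split}
\xymatrix{
R\ar[r]^{\vf}\ar[d]_{\alpha}&S\ar[d]^{\beta}\\
\wti R\ar[r]^{\wti\vf}&\wti S}
\end{split}
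\end{equation}
be a commutative square of ring homomorphisms in which $\wti S$ is complete and
its residue field $L$ is separable over $k$. Fix regular factorizations
$R\xra{\dot\vf}R'\xra{\vf'}S$ and $R\xra{\dot\alpha}R''\xra{\alpha'}\wti R$
of $\vf$ and $\alpha$, and Cohen factorizations
$S\xra{\dot\beta}S'\xra{\beta'}\wti S$ and
$\wti R\xra{\dot{\wti\vf}}\wti R'\xra{\wti\vf'}\wti S$
of $\beta$ and $\wti\vf$. These form the boundary of a commutative diagram
\begin{equation}\label{A2}\tag{A.2}
\begin{split}
\xymatrix{
R\ar[r]^{\dot\vf}\ar[d]_{\dot\alpha}&R'\ar[r]^{\vf'}\ar@{-->}[d]^{\dot\gamma}&S\ar[d]^{\dot\beta}\\
R''\ar@{-->}[r]^{\dot\sigma}\ar[d]_{\alpha'}&T\ar@{-->}[r]^{\sigma'}\ar@{-->}[d]^{\gamma'}&S'\ar[d]^{\beta'}\\
\wti R\ar[r]^{\dot{\wti\vf}}&\wti R'\ar[r]^{\wti\vf'}&\wti S}
\end{split}
\end{equation}
whose middle row and middle column are Cohen factorizations.
\end{intthm}

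This differs from the statement in~\cite{NS} in two ways. First, both
extensions $k\to k_{\wti R}\to L$ are assumed to be separable there, which
implies our hypothesis. Second, the middle row and column are asserted there
to be \emph{minimal}. The proof in~\cite{NS} does not address that clause, and
Example~\ref{ex:counter} shows that it is false in general.
Theorem~\ref{thmB} below proves it in every case where it is true.

The only earlier proof of weak functoriality known to us is the one
in~\cite[Section~3]{NS}. It constructs a horizontal map and a vertical map in
separate propositions, uses the comparison theorem~\cite[(1.7)]{AFH} three
times, and then restores surjectivity by factoring a map into a fiber product.
We start instead with the surjections $\sigma'$ and $\gamma'$, defined on a
power series ring $T$. The maps $\dot\gamma$ and $\dot\sigma$ are then
independent of each other, and each is a lift that sends parameters to
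variables. This requires neither the existence theorem nor the comparison
theorem for Cohen factorizations, and no result from~\cite{NS} is used.

The ingredients are classical. The existence and lifting property of Cohen
algebras are due to Grothendieck~\cite{EGA1}, following Cohen; they also appear
in~\cite[Section~4]{NS}. Making a map flat by sending parameters to new
variables is a standard device; see, e.g.,~\cite{stacks}. The ``matched pairs''
in our proof are elements of the fiber product used in~\cite{NS}, where that
technique is credited to~\cite{AFH,EGA4}.

In Section~\ref{sec:minimality}, the same construction reduces the question of
minimality to linear algebra. The outcome is the next result, proved
in~\ref{proofB}. The excess of a factorization, which is zero precisely for
minimal ones, is defined in~\ref{defn:factor}, and $n^+=\max\{n,0\}$.

\begin{intthm}\label{thmB}
In the setting of Theorem~\ref{thmA}, let $a$, $b$, $p$, $q$ be the excesses of
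the given factorizations of $\vf$, $\alpha$, $\beta$, $\wti\vf$, respectively.
The integers
$$r=\edim(\vf)+\edim(\beta)-\edim(\beta\vf),\qquad
\wti r=\edim(\alpha)+\edim(\wti\vf)-\edim(\wti\vf\alpha)$$
are non-negative, and diagram~\eqref{A2} can be chosen with minimal middle row
and minimal middle column if and only if
\begin{equation}\label{B1}\tag{B.1}
(b-a)^++(q-p)^+\leq r\qquad\text{and}\qquad(a-b)^++(p-q)^+\leq\wti r.
\end{equation}
In particular, it can be so chosen when the four given factorizations are minimal.
\end{intthm}

\section{Background}\label{sec:background}

Here we fix terminology, mostly following~\cite{AFH,NS}, and state the results
that the proofs rely on.

\subsection*{Factorizations}

\begin{defn}\label{defn:maps}
For a homomorphism $\psi\colon A\to B$, set $\edim(\psi)=\edim(B/\m_AB)$.
One calls $\psi$ \emph{weakly regular} when it is flat and $B/\m_AB$ is regular.
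If also $k_A\to k_B$ is separable, then $\psi$ is \emph{weakly Cohen}.
A weakly Cohen map with $\m_AB=\m_B$ is \emph{Cohen}.

When $R\to A$ is weakly regular, a \emph{coordinate system} of $A$ is a
sequence in $\m_A$ whose image in $A/\m A$ is a regular system of parameters.
\end{defn}

\begin{defn}\label{defn:factor}
A \emph{regular factorization} $A\xra{\dot\psi}A'\xra{\psi'}B$ of $\psi$
expresses it as a weakly regular map followed by a surjection. It is a
\emph{Cohen factorization} when $A'$ is complete. Its \emph{excess} is
$$\edim(\dot\psi)-\edim(\psi)=\dim(A')-\dim(A)-\edim(\psi),$$
and it is \emph{minimal} when this number is $0$.
\end{defn}

\subsection*{Lifting and Flatness}

\begin{fact}\label{fact:cohen}
Let $A$ be a ring. The following are from~\cite[Chapitre 0, (19.8.2)]{EGA1}.
\begin{enumerate}[(a)]
\item\label{cohen:exist}
Each separable field extension of $k_A$ is induced by a Cohen map $A\to C$ with
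$C$ complete.
\item\label{cohen:lift}
If $A\to C$ is Cohen and $U\to B$ is a surjection of complete $A$-algebras,
then each $A$-algebra homomorphism $C\to B$ lifts to one $C\to U$.
\end{enumerate}
In~\eqref{cohen:lift}, it does not matter whether $C$ is complete, since
$C\to B$ extends to $\widehat C$.
\end{fact}

\begin{fact}\label{fact:flat}
Let $\psi\colon A\to B$ be a ring homomorphism.
\begin{enumerate}[(a)]
\item\label{flat:crit}
If $\Tor_1^A(k_A,B)=0$, then $\psi$ is flat~\cite[Theorem 22.3]{Mat}.
\item\label{flat:surj}
If $A$ is complete and $k_A\to B/\m_AB$ is bijective, then $\psi$ is
surjective~\cite[Theorem 8.4]{Mat}.
\item\label{flat:quot}
If $\psi$ is flat and a sequence $\mathbf z$ in $\m_B$ is $B/\m_AB$-regular,
then $B/(\mathbf z)$ is flat over $A$~\cite[Corollary to Theorem 22.5]{Mat}.
\end{enumerate}
\end{fact}

\section{Weak Functoriality}\label{sec:functoriality}

This section contains the proof of Theorem~\ref{thmA}. We first record a case
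of the usual fiberwise test for flatness.

\begin{lem}\label{lem:flat}
Let $\psi\colon A\to B$ be a homomorphism of weakly regular $R$-algebras.
If $\psi$ takes a coordinate system $\x$ of $A$ to part of a coordinate system
of $B$, then $\psi$ is weakly regular.
\end{lem}

\begin{proof}
Set $\ol A=A/\m A$ and $\ol B=B/\m B$. Since $A$ and $B$ are flat over $R$, we
have $\Tor^A_i(\ol A,B)\cong\Tor^R_i(k,B)=0$ for $i>0$. This gives the first
isomorphism in
$$\Tor_1^A(k_A,B)\cong\Tor_1^{\ol A}(k_A,\ol B)\cong\HH_1(\psi(\x);\ol B)=0.$$
The second holds because the Koszul complex on $\x$ resolves $k_A$ over $\ol A$,
and the vanishing holds because $\psi(\x)$ is $\ol B$-regular. So $\psi$ is flat
by Fact~\ref{fact:flat}\eqref{flat:crit}. Its closed fiber $\ol B/(\psi(\x))$
is regular by hypothesis.
\end{proof}

The next result supplies both $\dot\gamma$ and $\dot\sigma$.

\begin{prop}\label{prop:lift}
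Let $R\to A$ be weakly Cohen, with coordinate system $x_1,\dots,x_d$, and let
$R\to T$ be weakly regular with $T$ complete. Let $A\xra{\rho}B\xleftarrow{\pi}T$
be $R$-algebra homomorphisms with $\pi$ surjective. Assume that $z_1,\dots,z_d$
is part of a coordinate system of $T$ and that $\pi(z_i)=\rho(x_i)$ for all $i$.
Then there is a weakly regular $R$-algebra homomorphism $\psi\colon A\to T$
with $\pi\psi=\rho$ and $\psi(x_i)=z_i$ for all $i$.
\end{prop}

\begin{proof}
Set $Q=R[X_1,\dots,X_d]_{(\m,X_1,\dots,X_d)}$. Make $A$ a $Q$-algebra by
$X_i\mapsto x_i$, and make $T$ and $B$ into $Q$-algebras by
$X_i\mapsto z_i\mapsto\pi(z_i)$. Then $\rho$ is a $Q$-algebra homomorphism.
The map $Q\to A$ is Cohen: it is flat by Lemma~\ref{lem:flat}, it satisfies
$\m_QA=\m_A$, and $k_A$ is separable over $k_Q=k$. Hence
Fact~\ref{fact:cohen}\eqref{cohen:lift} lifts $\rho$ to a $Q$-algebra
homomorphism $\psi\colon A\to T$. It sends $x_i$ to $z_i$, so it is weakly
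regular by Lemma~\ref{lem:flat}.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thmA}]\label{proofA}
Set $\rho=\dot\beta\vf'\colon R'\to S'$ and
$\tau=\dot{\wti\vf}\alpha'\colon R''\to\wti R'$. Let $x_1,\dots,x_d$ and
$y_1,\dots,y_e$ be coordinate systems of $R'$ and $R''$, respectively.

\emph{Step 1: the variables.}
Call $(u,v)\in\m_{S'}\times\m_{\wti R'}$ a \emph{matched pair} if
$\beta'(u)=\wti\vf'(v)$. Since $\beta'$ and $\wti\vf'$ are surjective, each
element of either maximal ideal occurs in a matched pair. So we can choose
matched pairs $(u_1,v_1),\dots,(u_n,v_n)$ such that
\begin{gather}
u_i=\rho(x_i)\quad(1\leq i\leq d),\qquad
v_{d+j}=\tau(y_j)\quad(1\leq j\leq e),\label{eq:prescribe}\\
\m_{S'}=\m S'+(u_1,\dots,u_n),\qquad
\m_{\wti R'}=\m\wti R'+(v_1,\dots,v_n).\label{eq:generate}
\end{gather}

\emph{Step 2: the surjections.}
By Fact~\ref{fact:cohen}, there is a Cohen map $R\to C$ with $C$ complete and
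$k_C=L$, and the map $C\to L$ lifts to an $R$-algebra homomorphism $C\to\wti S$,
which lifts in turn along $\beta'$ and along $\wti\vf'$. Thus $\beta'$ and
$\wti\vf'$ become homomorphisms of $C$-algebras with residue field $L$. The ring
$$T=\power C{Z_1,\dots,Z_n}$$
is complete and weakly regular over $R$, with coordinate system $Z_1,\dots,Z_n$.
Define $C$-algebra homomorphisms $\sigma'\colon T\to S'$ and
$\gamma'\colon T\to\wti R'$ by $\sigma'(Z_h)=u_h$ and $\gamma'(Z_h)=v_h$.
They are surjective by~\eqref{eq:generate} and
Fact~\ref{fact:flat}\eqref{flat:surj}. Since the pairs are matched, we have
$\beta'\sigma'=\wti\vf'\gamma'$, so the lower right square of~\eqref{A2} commutes.

\emph{Step 3: the weakly regular maps.}
The residue fields of $R'$ and $R''$ lie between $k$ and $L$, so they are
separable over $k$. Thus $\dot\vf$ and $\dot\alpha$ are weakly Cohen.
By~\eqref{eq:prescribe}, Proposition~\ref{prop:lift} applies to
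$(\rho,\sigma')$ with $Z_1,\dots,Z_d$, and to $(\tau,\gamma')$ with
$Z_{d+1},\dots,Z_{d+e}$. It gives weakly regular $R$-algebra homomorphisms
$\dot\gamma\colon R'\to T$ and $\dot\sigma\colon R''\to T$ such that
$$\sigma'\dot\gamma=\rho\qquad\text{and}\qquad\gamma'\dot\sigma=\tau.$$
These equations say that the upper right and lower left squares commute.
The upper left square commutes because $\dot\gamma$ and $\dot\sigma$ are
$R$-algebra homomorphisms.
\qed
\end{para}

\begin{disc}\label{disc:sep}
If one is willing to quote more, then Theorem~\ref{thmA} only needs
$k\to k_S$ and $k\to k_{\wti R}$ to be separable. Indeed, the fiber product
$P=S'\times_{\wti S}\wti R'$ is a complete noetherian local
ring~\cite[(19.3.2.1)]{EGA4}, so there is a Cohen factorization $R\to U\to P$
by~\cite[(1.1)]{AFH}. In Step~2, take $T=\power U{Z_1,\dots,Z_n}$, map it onto
$P$ by $Z_h\mapsto(u_h,v_h)$, and compose with the two projections. Step~3 is
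unchanged. Neither of these two separability conditions can be omitted,
by~\cite[Example 3.5]{NS}.
\end{disc}

\section{Minimality}\label{sec:minimality}

In this section, we keep the setting of Theorem~\ref{thmA} and the notation
$\rho$, $\tau$, $x_i$, $y_j$ from~\ref{proofA}. We first show that minimality
cannot always be arranged.

\begin{ex}\label{ex:counter}
Let every ring on the boundary of~\eqref{A2} be a field $k$, except that
$S'=\power kX$, with the natural maps. All hypotheses of~\cite[Theorem A]{NS}
hold. If the middle column $k\to T\to k$ is minimal, then $T$ is a field, so it
has no surjection onto $S'$.

It does not suffice to assume that the factorizations of $\beta$ and $\wti\vf$
are minimal. Let the one exceptional ring be $R'=\power kX$ instead. Minimality
of the middle row makes $T$ a field, and then no local homomorphism $R'\to T$
is flat.
\end{ex}

\begin{defn}\label{defn:V}
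For an $R$-algebra $A$ with a given $k$-embedding $k_A\to L$, set
$$V(A)=L\otimes_{k_A}\bigl(\m_A/(\m_A^2+\m A)\bigr),$$
and write $[z]\in V(A)$ for the class of $z\in\m_A$. This is a functor for
$R$-algebra homomorphisms that respect the embeddings. It applies to all
of~\eqref{A2}, by way of the maps to $\wti S$.
\end{defn}

Part~\eqref{V:inj} of the next lemma is a standard observation;
compare~\cite[Lemma 3.1]{NS}.

\begin{lem}\label{lem:V}
Let $\psi\colon A\to B$ be a homomorphism as in Definition~\ref{defn:V}.
\begin{enumerate}[\rm(a)]
\item\label{V:coker}
One has $\dim_L\Coker V(\psi)=\edim(\psi)$. So if $\psi$ is surjective, then so
is $V(\psi)$.
\item\label{V:inj}
If $\psi$ is weakly regular, then $V(\psi)$ is injective.
\item\label{V:lift}
Assume that $\psi$ is surjective and $k_A=L$. If $\xi\in V(A)$ and $w\in\m_B$
satisfy $V(\psi)(\xi)=[w]$, then there is $z\in\m_A$ with $[z]=\xi$ and
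$\psi(z)=w$.
\item\label{V:min}
A regular factorization $\psi=\psi'\dot\psi$ is minimal if and only if
$\Ker V(\psi')\subseteq\im V(\dot\psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{V:coker} The cokernel is $L\otimes_{k_B}\bigl(\m_B/(\m_B^2+\m_AB)\bigr)$.

\eqref{V:inj} Let $\mathbf z$ lift a regular system of parameters of $B/\m_AB$,
and set $D=B/(\mathbf z)$. Then $\m_AD=\m_D$, and $D$ is flat over $A$ by
Fact~\ref{fact:flat}\eqref{flat:quot}. Hence the composition
$V(A)\to V(B)\to V(D)$ is bijective.

\eqref{V:lift} Take any $z\in\m_A$ with $[z]=\xi$. The difference $\psi(z)-w$
lies in $\m_B^2+\m B=\psi(\m_A^2+\m A)$, so it can be removed without changing
$[z]$.

\eqref{V:min} By~\eqref{V:coker}, minimality says that the surjection
$\Coker V(\dot\psi)\to\Coker V(\psi)$ induced by $V(\psi')$ is injective.
\end{proof}

\begin{defn}\label{defn:filling}
Consider maps of finite-dimensional $L$-vector spaces
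\begin{equation}\label{eq:linear}
F\xra{f}M\xra{\mu}W\xleftarrow{\nu}N\xleftarrow{g}G
\end{equation}
with $\mu$ and $\nu$ surjective. A \emph{minimal filling} of~\eqref{eq:linear}
is a vector space $E$ with injections $\iota\colon F\to E$ and
$\kappa\colon G\to E$ and surjections $s\colon E\to M$ and $t\colon E\to N$
such that
$$s\iota=f,\qquad t\kappa=g,\qquad\mu s=\nu t,\qquad
\Ker t\subseteq\im\iota,\qquad\Ker s\subseteq\im\kappa.$$
\end{defn}

From now on, \eqref{eq:linear} denotes the result of applying $V$ to
$$R'\xra{\rho}S'\xra{\beta'}\wti S\xleftarrow{\wti\vf'}\wti R'\xleftarrow{\tau}R''.$$

\begin{prop}\label{prop:filling}
Diagram~\eqref{A2} can be chosen with minimal middle row and column if and only
if~\eqref{eq:linear} has a minimal filling.
\end{prop}

\begin{proof}
Given such a diagram, $V(T)$ is a minimal filling by Lemma~\ref{lem:V}.

Conversely, let $E$ be a minimal filling, with basis $\xi_1,\dots,\xi_n$.
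Choose $u_h\in\m_{S'}$ with $[u_h]=s(\xi_h)$. Since $\mu s=\nu t$,
Lemma~\ref{lem:V}\eqref{V:lift} gives a matched pair $(u_h,v_h)$ with
$[v_h]=t(\xi_h)$. As $s$ and $t$ are surjective, these pairs
satisfy~\eqref{eq:generate} by Nakayama's lemma. That is all that Step~2
of~\ref{proofA} requires, so we obtain $T$, $\sigma'$, and $\gamma'$.
Identifying $[Z_h]$ with $\xi_h$, we have $V(T)=E$, $V(\sigma')=s$, and
$V(\gamma')=t$.

Since $s\iota=f$, Lemma~\ref{lem:V}\eqref{V:lift} gives $z_i\in\m_T$ with
$[z_i]=\iota([x_i])$ and $\sigma'(z_i)=\rho(x_i)$. The $[x_i]$ form a basis of
$F$ and $\iota$ is injective, so $z_1,\dots,z_d$ is part of a coordinate system
of $T$. Proposition~\ref{prop:lift} now gives a weakly regular $R$-algebra
homomorphism $\dot\gamma$ with $\sigma'\dot\gamma=\rho$ and $V(\dot\gamma)=\iota$.
Symmetrically, we obtain $\dot\sigma$ with $\gamma'\dot\sigma=\tau$ and
$V(\dot\sigma)=\kappa$. Diagram~\eqref{A2} commutes as before, and its middle
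row and column are minimal by Lemma~\ref{lem:V}\eqref{V:min}.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thmB}]\label{proofB}
By Proposition~\ref{prop:filling}, we need to decide when~\eqref{eq:linear} has
a minimal filling. Let $F_0$, $M_0$, $N_0$, $G_0$ be the kernels of the maps
from $F$, $M$, $N$, $G$ to $W$, and let $f_0\colon F_0\to M_0$ and
$g_0\colon G_0\to N_0$ be the restrictions of $f$ and $g$.

\emph{Step 1: dimensions.}
We use Lemma~\ref{lem:V}\eqref{V:coker}--\eqref{V:inj}. The map $f$ is the
surjection $V(\vf')$ followed by the injection $V(\dot\beta)$. Hence
$\Ker f_0=\Ker V(\vf')$ has dimension $a$, and $\im f_0\cong\Ker V(\beta)$ has
dimension
$$\dim V(S)-\dim W+\edim(\beta)=\edim(\vf)-\edim(\beta\vf)+\edim(\beta)=r.$$
Also, $\dim M_0=\dim V(S)+\edim(\dot\beta)-\dim W=r+p$. So the kernel, image,
and cokernel of $f_0$ have dimensions $a$, $r$, $p$. By symmetry, those of $g_0$
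have dimensions $b$, $\wti r$, $q$. In particular, $r,\wti r\geq0$.

\emph{Step 2: removing $W$.}
A minimal filling $E$ of~\eqref{eq:linear} restricts to a minimal filling
$\Ker(\mu s)$ of
\begin{equation}\label{eq:linear0}
F_0\xra{f_0}M_0\to0\leftarrow N_0\xleftarrow{g_0}G_0.
\end{equation}
Conversely, let $(E_0,\iota_0,\kappa_0,s_0,t_0)$ be a minimal filling
of~\eqref{eq:linear0}. Write $F=F_0\oplus F_1$. The restriction
$f_1\colon F_1\to W$ of $\mu f$ is injective, so $M_0$ has a complement in $M$
that contains $f(F_1)$. Identifying this complement with $W$ via $\mu$, we have
$M=M_0\oplus W$ and $f=f_0\oplus f_1$. Likewise, $N=N_0\oplus W$ and
$g=g_0\oplus g_1$ with $g_1$ injective. Then $E_0\oplus W$, with the maps
$\iota_0\oplus f_1$, $\kappa_0\oplus g_1$, $s_0\oplus\id$, and $t_0\oplus\id$,
is a minimal filling of~\eqref{eq:linear}.

\emph{Step 3: counting.}
A linear map is determined up to isomorphism by the dimensions of its kernel,
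image, and cokernel. So~\eqref{eq:linear0} has a minimal filling if and only if
there is a vector space $E$ with two chains of subspaces
$$A_1\subseteq A_2\subseteq A_3=E\qquad\text{and}\qquad
B_1\subseteq B_2\subseteq B_3=E$$
such that these dimensions are $(a,r,p)$ for $A_2\to E/B_1$ and $(b,\wti r,q)$
for $B_2\to E/A_1$. (Here $A_1$, $A_2$, $B_1$, $B_2$ play the roles of
$\Ker t$, $\im\iota$, $\Ker s$, $\im\kappa$.)

Given two chains, $E$ has a basis such that each member of either chain is
spanned by a subset of it. Let $n_{ij}$ count the basis vectors that appear
first in $A_i$ in one chain and first in $B_j$ in the other. Every $3\times3$
matrix $(n_{ij})$ of non-negative integers arises in this way, and the
conditions become
\begin{align*}
a&=n_{11}+n_{21},& r&=n_{12}+n_{13}+n_{22}+n_{23},& p&=n_{32}+n_{33},\\
b&=n_{11}+n_{12},& \wti r&=n_{21}+n_{31}+n_{22}+n_{32},& q&=n_{23}+n_{33}.
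\end{align*}
Any solution has $n_{12}-n_{21}=b-a$ and $n_{23}-n_{32}=q-p$, and~\eqref{B1}
follows. Conversely, assume~\eqref{B1}, and set
\begin{align*}
n_{11}&=\min\{a,b\},& n_{12}&=(b-a)^+,& n_{13}&=r-n_{12}-n_{23},\\
n_{21}&=(a-b)^+,& n_{22}&=0,& n_{23}&=(q-p)^+,\\
n_{31}&=\wti r-n_{21}-n_{32},& n_{32}&=(p-q)^+,& n_{33}&=\min\{p,q\}.
\end{align*}
These integers are non-negative and solve the equations.

Finally, if the four given factorizations are minimal, then $a=b=p=q=0$,
and~\eqref{B1} holds because $r,\wti r\geq0$.
\qed
\end{para}

\end{document}
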